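\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\RCA{\textup{\textsf{RCA}}}
\def\RCAo{\textup{\textsf{RCA}}_{0}^{\omega}}
\def\ACAo{\textup{\textsf{ACA}}_{0}^{\omega}}
\def\Z{\textup{\textsf{Z}}}
\def\WKL{\textup{\textsf{WKL}}}
\def\QFAC{\textup{\textsf{QF-AC}}}
\def\HB{\textup{\textsf{HB}}}
\def\HBT{\textup{\textsf{HBT}}}
\def\HBU{\textup{\textsf{HBU}}}
\def\di{\rightarrow}
\def\asa{\leftrightarrow}

\begin{document}
\title[Dimension, paracompactness, and Heine-Borel]{Dimension, paracompactness, and the Heine-Borel theorem\\ {\tiny a short proof in higher-order Reverse Mathematics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

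\begin{abstract}
Higher-order Reverse Mathematics makes it possible to measure the strength of theorems about uncountable covers. Sanders has shown that the Heine-Borel theorem for such covers splits into weak K\"onig's lemma and the \emph{paracompactness} of $[0,1]$, and also into weak K\"onig's lemma and the statement that $[0,1]$ has \emph{dimension} one. We derive both splittings from one observation: in a cover by open intervals that is locally finite or has order two, it suffices to keep one interval around each rational and one around each endpoint of these. The proof involves no iteration of real functions, no arithmetical comprehension, and no case distinction on the existence of discontinuous functions. It also weakens the choice axiom in the base theory from $\QFAC^{1,1}$ to $\QFAC^{0,1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Reverse Mathematics (RM) classifies theorems by the axioms required to prove them; the standard reference is \cite{Sim}. In Kohlenbach's higher-order RM (\cite{Koh}) one can speak directly about uncountable covers, and Sanders uses this in \cite{San} to classify two basic properties of $I=[0,1]$. His main result is that $\RCAo+\QFAC^{1,1}$ proves the splittings
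\begin{equation}\label{main}
\HBT\asa[\WKL+\text{$I$ is paracompact}]\asa[\WKL+\dim I=1],
\end{equation}
where $\HBT$ is the Heine-Borel theorem for uncountable covers (\cite[Cor.~3.6 and 3.12]{San}). The substantial part is the derivation of $\HBT$ (\cite[Theorems 3.5 and 3.11]{San}), which shows that these two properties are very hard to prove from comprehension axioms.

\smallskip

We give a short proof of \eqref{main} in the weaker system $\RCAo+\QFAC^{0,1}$. Take a cover by open intervals that is locally finite or has order at most two. For every rational, choose a member containing it, and two more members containing the endpoints of the first. These countably many intervals already cover $I$ (Theorem \ref{key}), so the Heine-Borel theorem for \emph{countable} covers applies.

\smallskip

The only earlier proof of \eqref{main} known to us is the one in \cite{San}. It has four steps.
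\begin{enumerate}
\item[(i)] A member of the refinement is chosen around every real, using $\QFAC^{1,1}$.
\item[(ii)] The resulting map from a point to the right endpoint of its interval is iterated, starting at $0$. This is a recursion on objects of type one.
\item[(iii)] If the iteration never reaches $1$, its supremum is formed using $(\exists^{2})$, and a contradiction is found there.
\item[(iv)] The case $\neg(\exists^{2})$ is treated separately, in both directions, using the continuity of all functionals and their boundedness on Cantor space.
\end{enumerate}
In our proof, (i) becomes a choice over the rationals, while (ii)--(iv) disappear. Apart from the basic arithmetic of real numbers, the only result we quote in proving \eqref{main} is the equivalence between $\WKL$ and the countable Heine-Borel theorem.

\smallskip

Several ingredients are not new. Starting from a countable dense set is the idea behind the classical fact that separable paracompact spaces are Lindel\"of (\cite[\S5.1]{Eng}). Passing from the Lindel\"of property to compactness via $\WKL$ is done by Normann and Sanders in \cite[\S3]{NS1}, and again in \cite[\S3.4]{San}. Covering an endpoint by a further member, and then finding a point of order three, occurs in steps (ii) and (iii) above. Our contribution is that \emph{one} such step, taken at every rational, is enough. This matters because one cannot simply collect \emph{all} members containing a given rational: saying that such a list is complete takes a universal quantifier over the reals, so quantifier-free choice does not apply.

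\smallskip

Finally, one point of formulation needs care. In \eqref{main}, a finite list of intervals must count as a refinement, as it does in the proof of \cite[Cor.~3.6]{San} for the case $\neg(\exists^{2})$. If one insists that refinements be given by a radius function $\phi:I\di\R$, our derivation of $\HBT$ applies unchanged, but the converse requires $(\exists^{2})$. We give the exact equivalence for that reading in Section \ref{rep}.

\section{Preliminaries}
\subsection{Higher-order Reverse Mathematics}
We work in Kohlenbach's base theory $\RCAo$ (\cite[\S2]{Koh}), with the usual coding of reals by fast-converging Cauchy sequences. Every object of type one codes a real, and functions on $\R$ respect equality of reals. Formulas called $\Sigma_{1}^{0}$ may have parameters of any type. Strict inequality of reals is $\Sigma_{1}^{0}$, and hence so is membership in an open interval.

We write $\pi(t):=\max(0,\min(t,1))$ for the point of $I$ nearest to $t$. By means of $\pi$, quantifiers over $I$ can be regarded as quantifiers over $\N^{\N}$.

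\subsection{Some axioms of higher-order arithmetic}
First of all, \emph{countable choice} is the following schema, for quantifier-free $A$:
\begin{equation}\tag{$\QFAC^{0,1}$}
(\forall n^{0})(\exists y^{1})A(n,y)\di(\exists Y^{0\di1})(\forall n^{0})A(n,Y(n)).
\end{equation}
It is a special case of $\QFAC^{1,1}$, in which $n$ has type one. By coding the witnesses into a single function, it extends to $\Sigma_{1}^{0}$-formulas $A$ and to tuples of variables $y$.

\smallskip

Secondly, $\WKL$ is weak K\"onig's lemma. By \cite[IV.1.2]{Sim}, it is equivalent over $\RCA_{0}$ to the following statement about arbitrary sequences of reals $(a_{n})$ and $(b_{n})$:
\begin{equation}\tag{$\HB$}\textstyle
I\subseteq\bigcup_{n\in\N}(a_{n},b_{n})\di(\exists k\in\N)\big(I\subseteq\bigcup_{n\leq k}(a_{n},b_{n})\big).
\end{equation}

Thirdly, for $\psi:I\di\R$ and $y\in I$, put $I_{y}^{\psi}:=(y-\psi(y),y+\psi(y))$, which may be empty. We say that $\psi$ \emph{covers} $I$ if $(\forall x\in I)(\exists y\in I)(x\in I_{y}^{\psi})$. The Heine-Borel theorem of \cite{San} is
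\begin{equation}\tag{$\HBT$}\textstyle
(\forall\psi:I\di\R)\big[\text{$\psi$ covers $I$}\di(\exists y_{0},\dots,y_{k}\in I)\big(I\subseteq\bigcup_{i\leq k}I_{y_{i}}^{\psi}\big)\big].
\end{equation}
Its restriction to everywhere positive $\psi$ is Cousin's lemma $\HBU$.

\smallskip

Finally, $(\exists^{2})$ asserts the existence of a functional deciding $(\exists n)(f(n)=0)$ for all $f^{1}$. The system $\ACAo\equiv\RCAo+(\exists^{2})$ proves $\WKL$. Its extension $\Z_{2}^{\omega}$ has, for each $k$, a functional deciding second-order $\Pi_{k}^{1}$-formulas. These systems play no part in our proof of \eqref{main}.

\section{Reverse Mathematics of dimension and paracompactness}
We fix definitions in Section \ref{defs}, derive $\HBT$ in Section \ref{forward}, and complete the proof of \eqref{main} in Section \ref{back}. Section \ref{rep} concerns the representation of refinements.

\subsection{Introduction: covers and refinements}\label{defs}
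A \emph{family} is given by two functionals $a,b$ of type $1\di1$. Its \emph{members} are the open intervals $(a(y),b(y))$ for \emph{indices} $y\in\N^{\N}$, and it is a \emph{cover} if each point of $I$ lies in a member. For instance, the intervals $I_{y}^{\phi}$ given by any $\phi:I\di\R$ form a family, as does any finite list of open intervals.

We call two members \emph{distinct} if their intersections with $I$ differ. There are \emph{finitely many} members of some kind if the lists of pairwise distinct members of that kind have bounded length.

\begin{defi}[Properties of covers]
A cover
\begin{enumerate}
\item is a \emph{refinement} of $\psi:I\di\R$ if each member is included in some $I_{z}^{\psi}$;
\item is \emph{locally finite} if each point of $I$ has a neighbourhood in $I$ that meets only finitely many members;
\item has \emph{order at most $m$} if no point of $I$ lies in $m+1$ distinct members.
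\end{enumerate}
\end{defi}

\begin{defi}[Paracompactness and dimension]\label{pd}
We say that \emph{$I$ is paracompact} if every $\psi$ covering $I$ has a locally finite refinement. We write $\dim I\leq m$ if every such $\psi$ has a refinement of order at most $m+1$, and $\dim I=1$ if $\dim I\leq1$ holds and $\dim I\leq0$ fails.
\end{defi}

Our conventions for counting members are chosen to keep the hypotheses of Section \ref{forward} weak. Counting intervals $I_{y}^{\phi}$ by their centres, or requiring finitely many members to be listed, only strengthens those hypotheses. The refinements built in Section \ref{back} are explicit finite lists and meet these stricter requirements as well.

\subsection{Countable sub-covers}\label{forward}
The following theorem is the core of the proof. A \emph{countable sub-cover} is always given by a sequence of indices.

\begin{thm}\label{key}
The system $\RCAo+\QFAC^{0,1}$ proves that a cover of $I$ has a countable sub-cover if it is locally finite or has order at most $2$.
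\end{thm}
\begin{proof}
For each $q\in\Q\cap I$ there are members $V_{q}=(a_{q},b_{q})$, $L_{q}$, and $R_{q}$ with
\[
q\in V_{q},\qquad\pi(a_{q})\in L_{q},\qquad\pi(b_{q})\in R_{q}.
\]
This condition is $\Sigma_{1}^{0}$ in the three indices, so $\QFAC^{0,1}$ chooses them for all $q$ at once. Suppose that some $x\in I$ lies in none of the chosen members. We show that the cover has neither of the two properties.

Each $V_{q}$ contains $q$ but not $x$, so it has an endpoint $e_{q}\neq q$ in the closed segment from $q$ to $x$. Since $e_{q}\in I$, it lies in $L_{q}$ or $R_{q}$, and therefore $e_{q}\ne x$. Thus
\begin{equation}\label{between}
\text{$e_{q}$ lies strictly between $q$ and $x$.}
\end{equation}

\emph{The cover is not locally finite.} The distance from $x$ to $V_{q}\cap I$ is $|x-e_{q}|$. By \eqref{between}, it is positive and tends to $0$ as $q$ tends to $x$. Hence every neighbourhood of $x$ in $I$ meets infinitely many\footnote{The distances form the sequence of reals $d_{q}=\max(a_{q}-x,x-b_{q})$. Given $q$, a $\Sigma_{1}^{0}$-search finds $q'\in\Q\cap I$ with $|x-q'|<d_{q}$, so that $d_{q'}<d_{q}$. Hence $\RCA_{0}$ suffices to list arbitrarily many distinct $V_{q}$ with $q$ in the given neighbourhood.} distinct $V_{q}$.

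\emph{The cover does not have order at most $2$.} Take a member $U$ containing $x$ and a rational $q\in U\cap I$. Let $W$ be one of $L_{q},R_{q}$ containing $e_{q}$. By \eqref{between}, $e_{q}$ lies in the open set $U\cap W$. So the points between $q$ and $e_{q}$ that are close enough to $e_{q}$ lie in $U\cap W\cap V_{q}\cap I$. These three members are distinct: of the points $x$ and $e_{q}$, the member $U$ contains both, $W$ contains only $e_{q}$, and $V_{q}$ contains neither.
\end{proof}

\begin{cor}\label{hbt}
The system $\RCAo+\QFAC^{0,1}+\WKL$ proves that each of the statements `$I$ is paracompact' and `$\dim I\leq1$' implies $\HBT$.
\end{cor}
\begin{proof}
Let $\psi$ cover $I$. Under either hypothesis, Theorem \ref{key} gives a sequence $(U_{n})_{n\in\N}$ of open intervals that covers $I$ and refines $\psi$. Enumerate as $(r_{i},s_{i})_{i\in\N}$ the pairs of rationals $r<s$ satisfying the $\Sigma_{1}^{0}$-formula $(\exists n)(r,s\in U_{n})$. Then the intervals $(r_{i},s_{i})$ cover $I$, and
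\[
(\forall i\in\N)(\exists z\in I)(r_{i},s_{i}\in I_{z}^{\psi}).
\]
The matrix is $\Sigma_{1}^{0}$, so $\QFAC^{0,1}$ yields $(z_{i})_{i\in\N}$ with $(r_{i},s_{i})\subseteq I_{z_{i}}^{\psi}$. By $\HB$, finitely many of the $I_{z_{i}}^{\psi}$ cover $I$.
\end{proof}

Since $\ACAo$ proves $\WKL$, this corollary contains \cite[Theorems 3.5 and 3.11]{San}.

\subsection{The splittings}\label{back}
The converse is the usual Lebesgue number argument. The implication $\HBT\di\WKL$ is well known, and we include a proof for completeness. For $m\in\N$, let $\mathcal{G}_{m}$ be the finite list of intervals
\[
\Big(\frac{j-1}{2^{m}},\frac{j+1}{2^{m}}\Big)\qquad(0\leq j\leq2^{m}).
\]
It is a locally finite cover of $I$ of order at most $2$.

\begin{thm}\label{grid}
The system $\RCAo+\HBT$ proves $\WKL$, and proves that every $\psi$ covering $I$ has some $\mathcal{G}_{m}$ as a refinement.
\end{thm}
\begin{proof}
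To prove $\HB$, let the intervals $(a_{n},b_{n})$ cover $I$ and put
\[
\Psi(y):=\sup_{n\in\N}\,\max\big(0,\min(y-a_{n},\,b_{n}-y,\,2^{-n})\big).
\]
The $n$-th term lies in $[0,2^{-n}]$, so $\Psi$ exists in $\RCAo$. It is positive on $I$, so $\HBT$ gives finitely many $I_{y_{i}}^{\Psi}$ that cover $I$. Fix $M$ with $2^{-M}<\Psi(y_{i})$ for all $i$. If $x\in I_{y_{i}}^{\Psi}$, some term in the definition of $\Psi(y_{i})$ exceeds both $|x-y_{i}|$ and $2^{-M}$. Its index $n$ satisfies $x\in(a_{n},b_{n})$ and $n<M$. This proves $\HB$, and hence $\WKL$.

Now let $\psi$ cover $I$, and let $z_{0},\dots,z_{k}$ be as provided by $\HBT$. The intervals
\[
\big(z_{i}-\psi(z_{i})+2^{-n},\ z_{i}+\psi(z_{i})-2^{-n}\big)\qquad(i\leq k,\ n\in\N)
\]
cover $I$ and grow with $n$. By $\HB$, there is $m$ such that those with $n=m$ cover $I$. So for every $x\in I$, the interval $(x-2^{-m},x+2^{-m})$ is included in some $I_{z_{i}}^{\psi}$. Taking $x=j/2^{m}$ shows that $\mathcal{G}_{m}$ refines $\psi$.
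\end{proof}

\begin{cor}\label{split}
The system $\RCAo+\QFAC^{0,1}$ proves
\[
\HBT\asa[\WKL+\textup{$I$ is paracompact}]\asa[\WKL+\dim I=1].
\]
\end{cor}
\begin{proof}
By Corollary \ref{hbt} and Theorem \ref{grid}, it only remains to refute $\dim I\leq0$. In any refinement of the constant function $\psi=\frac14$, a member $V$ containing $0$ has its right endpoint in $(0,1)$. A member containing that endpoint is distinct from $V$ and meets $V\cap I$. So the refinement does not have order at most $1$.
\end{proof}

This completes the proof of \eqref{main}. In \cite{San}, both inductive dimensions of $I$ equal $1$ in the base theory, so that the \emph{Urysohn identity} for $I$ amounts to $\dim I=1$. Thus \cite[Cor.~3.8]{San} is covered as well.

\begin{rem}[Hardness]
Normann and Sanders have shown that $\Z_{2}^{\omega}+\QFAC^{0,1}$ does not prove $\HBU$ (see \cite{NS2}, and \cite{NS3} for stronger choice axioms). By Corollary \ref{hbt}, this system proves neither the paracompactness of $I$ nor $\dim I\leq1$. As in \cite{San}, the unprovability of $\HBU$ is quoted and not reproved.
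\end{rem}

\subsection{The representation of refinements}\label{rep}
Call a family \emph{centred} if it consists of the intervals $I_{y}^{\phi}$ for some $\phi:I\di\R$. This is the form in which refinements are first introduced in \cite[\S3.2]{San}. Requiring it has the following effect.

\begin{thm}\label{centred}
Suppose that Definition \ref{pd} admits only centred refinements. Then $\RCAo+\QFAC^{0,1}$ proves
\[
[\HBT+(\exists^{2})]\asa[\textup{$I$ is paracompact}]\asa[\dim I=1].
\]
\end{thm}
\begin{proof}
Given $(\exists^{2})$, let $\phi$ be $2^{-m}$ at the points $j/2^{m}$ and $0$ elsewhere. The non-empty intervals $I_{y}^{\phi}$ are exactly those of $\mathcal{G}_{m}$. Hence $\HBT+(\exists^{2})$ implies the other two statements, as in Corollary \ref{split}.

Conversely, let $\phi$ give a refinement of the constant function $\psi=\frac18$ that is locally finite or has order at most $2$. Take $y$ with $\frac12\in I_{y}^{\phi}$, so that $\frac14<y<\frac34$. If $\phi$ were sequentially continuous at $y$, then $I_{y+2^{-n}}^{\phi}$ would contain $\frac12$ for all large $n$. These intervals would lie inside $I$ and have different midpoints, so $\frac12$ would lie in infinitely many distinct members. Thus $\phi\circ\pi$ is not sequentially continuous. Over $\RCAo$, the existence of such a function $\R\di\R$ implies $(\exists^{2})$ by \cite[\S3]{Koh}. Then $\WKL$ holds, and Corollary \ref{hbt} gives $\HBT$.
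\end{proof}

\begin{rem}
By Theorem \ref{centred}, the two readings agree over $\ACAo+\QFAC^{0,1}$. However, $(\exists^{2})$ cannot be omitted from that theorem, even given $\QFAC^{1,1}$. Indeed, the Kleene-Kreisel continuous functionals form a model of $\RCAo+\neg(\exists^{2})$ (see \cite[\S2.6]{Tro}). This model contains all reals, so it satisfies $\HBT$. It satisfies $\QFAC^{1,1}$ because, by continuity, witnesses may be taken to be eventually zero, which reduces that axiom to $\QFAC^{1,0}$. This is why finite lists must be admitted as refinements in \eqref{main}.
\end{rem}

\section{Conclusion}
Paracompactness and dimension one imply the Heine-Borel theorem for the same reason. Each provides a refinement from which a countable sub-cover can be selected by a $\Sigma_{1}^{0}$-condition, and $\WKL$ is needed only to pass from countable to finite. Accordingly, if one deletes $\pi$ and the final appeal to $\HB$, the proofs in Section \ref{forward} also show, in $\RCAo+\QFAC^{0,1}$, that either property of $\R$ implies the Lindel\"of lemma for covers of $\R$ by open intervals.

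\smallskip

We have not considered the variants in \cite[\S3.4--3.5]{San}, where choice is traded for induction and other axioms. We also leave open whether Corollary \ref{hbt} holds for \emph{metacompactness}, where refinements need only be point-finite.

\end{document}
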